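\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\fbox{#1}\par\nopagebreak\medskip\noindent}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Pf}{Pf}

\theoremstyle{plain}
\newtheorem*{NTeo}{Theorem}
\newtheorem*{NProp}{Proposition}
\newtheorem{Teo}{Theorem}
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
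\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{The upper semicontinuous envelope of a quasiconcave functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa, Serre and Tione showed that $\D(A)=\int_{\T^n}\det(A)^{\frac1{n-1}}dx$ is weakly upper semicontinuous on positive semidefinite $L^p$ matrix fields with measure divergence exactly when $p>\frac n{n-1}$. We determine by how much semicontinuity can fail, with no integrability assumption. To a positive semidefinite matrix measure $A$ and a measure $\sigma\ge|\dv A|$ we associate a measure of Monge--Amp\`ere type. It bounds every weak-$*$ limit of $\det(A_k)^{\frac1{n-1}}$ when $A_k$ tends to $A$ and $|\dv A_k|$ is asymptotically below $\sigma$, and it is itself such a limit.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49J45, 35J96, 26B25, 47H05.}

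\section{Introduction}

Fix $n\ge2$ and $q\doteq\frac n{n-1}$. Our subject is the functional
\[
\D(A)=\int_{\T^n}F(A)\,dx,\qquad F(A)\doteq\det(A)^{\frac1{n-1}},
\]
on the cone
\[
X\doteq\{A\in\M(\T^n,\Sym^+(n)):\dv A\in\M(\T^n,\R^n)\}
\]
of positive semidefinite matrix measures with measure divergence. Here $F(A)$ is computed with the density $A^a$ of the absolutely continuous part of $A$. We set $X_p\doteq X\cap L^p$, and say that $A_k\rightharpoonup A$ in $X_p$ if $A_k\rightharpoonup A$ in $L^p$ and $\dv A_k\weak\dv A$. The study of $\D$ starts with two inequalities of Serre \cite{SER}.

\begin{NTeo}[Serre]
If $A\in X_1$ and $\dv A=0$, then $\D(A)\le F(\int_{\T^n}A\,dx)$. If $B\in C_c^\infty(\R^n,\Sym^+(n))$ and $\omega_n$ is the volume of the unit ball, then
\begin{equation}\label{serre}
\int_{\R^n}F(B)\,dx\le c_n\|\dv B\|_{L^1}^q,\qquad c_n\doteq(n\omega_n^{1/n})^{-q}.
\end{equation}
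\end{NTeo}

The first inequality is a quasiconcavity property, so the theory of Fonseca and M\"uller \cite{FM} suggests that $\D$ is upper semicontinuous. De Rosa, Serre and Tione \cite{DST} proved this in $X_p$ for $p>q$ and disproved it for $p\le q$. See \cite{SW} for other integrands under convex constraints, and \cite{GRS} for other cones and operators.

The strongest results that we know are those of De Rosa and Tione \cite{DT}. Suppose that $A_k\rightharpoonup A$ in $X_1$, $F(A_k)\weak\mu$ and $|\dv A_k|\weak\sigma$. They show that the absolutely continuous part of $\mu$ is at most $F(A)$. Under a further assumption, which amounts to $A\in L^q$, they bound the singular part by $C(n)\sum_x\sigma(\{x\})^q\delta_x$. They also show that this bound fails in $X_p$ for $p<q$, even if $\dv A_k=0$. The singular part is therefore undetermined when $A\notin L^q$. Serre's determinantal masses \cite{SERHS}, attached to points where $A$ is homogeneous of degree $1-n$, indicate what to expect in one special case.

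We find the optimal bound on $\mu$ for every $A\in X$. The example in \cite{DST} shows that the size of $\dv A_k$ has to be part of the data. Given a finite measure $\sigma\ge|\dv A|$, we write $A_k\to(A,\sigma)$ if $A_k\in X$, $A_k\weak A$ as measures, and
\[
\limsup_k\int\chi\,d|\dv A_k|\le\int\chi\,d\sigma\qquad\text{for every continuous }\chi\ge0.
\]
Every weakly convergent sequence in $X_p$ has a subsequence of this kind.

Write $\dv A=b\sigma$ with $|b|\le1$. For a convex function $u$ on a ball of $\R^n$, let $\MA(u)(E)\doteq|\partial u(E)|$ be its Monge--Amp\`ere measure, and set
\begin{equation}\label{defP}
\begin{gathered}
P(u)\doteq\dv\dv(uA)-\dv(u\dv A)+\kappa_u\sigma,\\
\kappa_u(x)\doteq\inf_{z\in\R^n}\Big(\max_{y\in\partial u(x)}|y-z|-(z,b(x))\Big).
\end{gathered}
\end{equation}
We will see that $P(u)$ is a non-negative measure. If $u$ is smooth, with Hessian $Hu$, then $P(u)=A:Hu$. If $A$ is smooth too, the arithmetic-geometric mean inequality gives $P(u)\ge n\min\{F(A),\det Hu\}$. Accordingly, we call $\mu\in\M_+(\T^n)$ \emph{admissible} for $(A,\sigma)$ if
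\begin{equation}\label{adm}
n\,\big(\mu\wedge\MA(u)\big)\le P(u)\qquad\text{for every convex function $u$ on a ball},
\end{equation}
where $\wedge$ is the minimum of two measures. Our main result is proved in Sections \ref{upperS} and \ref{lowerS}.

\begin{NTeo}
Let $A\in X$ and $\sigma\ge|\dv A|$. There is a largest admissible measure $\DD(A,\sigma)$, and it has the following properties.
\begin{enumerate}[(i)]
\item If $A_k\to(A,\sigma)$, then $F(A_k)$ is bounded in $L^1$ and each of its weak-$*$ limit points is at most $\DD(A,\sigma)$.
\item There are smooth $A_k\to(A,\sigma)$ with $F(A_k)\weak\DD(A,\sigma)$. If $A\in L^1$, they can be chosen to converge strongly in $L^1$. If $\sigma=0$, they can be chosen divergence-free.
\end{enumerate}
In particular,
\[
\max\Big\{\limsup_k\D(A_k):A_k\to(A,\sigma)\Big\}=\DD(A,\sigma)(\T^n).
\]
\end{NTeo}

In Section \ref{compS} we compute $\DD$ in the basic cases.

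\begin{NProp}
The absolutely continuous part of $\DD(A,\sigma)$ is $F(A)$. If $A\in L^q$, the singular part is $c_n\sum_x\sigma(\{x\})^q\delta_x$. If $A=\cof Hu$ with $u$ convex, then $\DD(A,0)=\MA(u)$.
\end{NProp}

Thus $\D$ is upper semicontinuous along all sequences $A_k\to(A,\sigma)$ if and only if $\DD(A,\sigma)$ is absolutely continuous. The first two statements give back the theorem of \cite{DST} and the bounds of \cite{DT} quoted above. The third shows that any finite measure, for instance one of Cantor type, can occur as $\DD(A,0)$. We leave one point open. If $A\in X_p$ with $1<p<q$, we do not know whether the sequence in (ii) can always be taken bounded in $L^p$.

As in \cite{SER,DST}, the upper bound comes from a Monge--Amp\`ere equation whose right-hand side is built from $F(A_k)$. The harder half is (ii). The constraint $F(B)\ge f$ is convex in $B$, so the Hahn--Banach theorem applies. However, the objects dual to positive fields with controlled divergence are monotone vector fields (compare \cite{CW,BB}), while \eqref{adm} only tests gradients. We close this gap by converting a monotone field into a gradient, up to a smooth field, in $N$ steps. Each step loses only $O(N^{-2})$ of the determinant, because the skew part of a matrix enters the determinant quadratically.

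\subsection{Notation and technical preliminaries}

Objects on $\T^n=\R^n/\Z^n$ are regarded as periodic on $\R^n$, and integrable functions as measures. We write $\|\mu\|$ for the total mass, $|M|$ for the operator norm, and $M:N\doteq\tr(MN^T)$. The letter $C$ denotes dimensional constants, and $\rho_r$ is a standard even mollifier. The symmetric and skew parts of the derivative $DZ$ of a vector field are $EZ$ and $WZ$. Recall that $\MA$ is weak-$*$ continuous under locally uniform convergence, that $\det^{1/n}$ is concave and superadditive on $\Sym^+(n)$, and that $S:S'\ge n(\det S\det S')^{1/n}$ there.

If $\mu,\nu\in\M_+(\T^n)$ have densities $m,j$ with respect to a third measure, $G(\mu,\nu)$ is the measure with density $m^{1/q}j^{1/n}$. Its mass is weak-$*$ upper semicontinuous in $(\mu,\nu)$, since
\[
n\|G(\mu,\nu)\|=\inf\Big\{(n-1)\int h\,d\mu+\int h^{1-n}d\nu:\ h>0\text{ continuous}\Big\}.
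\]
By H\"older's inequality,
\begin{equation}\label{hold}
\|G(\mu,\nu)\|\le\|G(\mu,\nu')\|+\|\mu\|^{1/q}\|(\nu-\nu')^+\|^{1/n}.
\end{equation}

Let $S\in\Sym^+(n)$ have eigenvalues $s_i$, and let $W$ be skew. In an orthonormal eigenbasis of $S$, the expansion in principal minors reads
\begin{equation}\label{pf}
\det(S+W)=\sum_{I\subset\{1,\dots,n\},\ |I|\text{ even}}\Pf(W_I)^2\prod_{i\notin I}s_i.
\end{equation}
Hence, for $0\le\eps\le1\le t$,
\begin{equation}\label{skew}
\begin{gathered}
\det S\le\det(S+\eps W)\le\det S+\eps^2\det(S+W),\\
\det(tS+W)\le t^n\det(S+W).
\end{gathered}
\end{equation}
For $|z|=1$, the number $(\cof(S+W)z,z)$ is the determinant of the compression of $S+W$ to $z^\perp$, so it is non-negative. In particular $\det(S+W)$ is non-decreasing in $S\ge0$.

For $L>0$, let $V_L\doteq\{Z\in L^1(\T^n,\R^n):EZ\ge-L\id\}$. The first two parts of the next lemma are classical facts on monotone maps, see \cite{AA}.

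\begin{lemma}\label{mono}
\begin{enumerate}[(i)]
\item If $Z\in V_L$, then $|Z-\int Z|\le CL$. If $Z_k\in V_L$ converge to $Z$ in $L^1$ and $|Z|\le\psi$ with $\psi$ continuous, then $\|(|Z_k|-\psi)^+\|_{L^\infty}\to0$.
\item Bounded subsets of $V_L$ are precompact in $L^1$. If smooth $Z_k\in V_L$ converge to $Z$ in $L^1$, all minors of $DZ_k$ converge weakly-$*$. If also $\Psi_k\to\Psi$ in $C^0(\T^n,\Sym(n))$, then $\det(\Psi_k+DZ_k)$ converges weakly-$*$ to a measure $J(\Psi,Z)$ that depends only on $\Psi$ and $Z$.
\item If $Y,v\in V_L$ are smooth, then $\int_{\T^n}\det(L\id+EY+Wv)\,dx\le CL^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At Lebesgue points we have $(Z(x')-Z(x),x'-x)\ge-L|x'-x|^2$. By periodicity, $x'-x$ can be replaced by any $z\in x'-x+\Z^n$. Let $\theta$ be the direction of $Z(x')-Z(x)$ and take $|z+\sqrt n\,\theta|\le\sqrt n/2$. This gives $|Z(x')-Z(x)|\le CL$. Next, for $|\theta|=1$ and $r<1$, average the inequality for $Z_k$ over $x'\in B_{r^2}(x+r\theta)$:
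\[
(Z_k(x),\theta)\le(1+r)\fint_{B_{r^2}(x+r\theta)}|Z_k|+4Lr.
\]
Let $k\to\infty$ and then $r\to0$.

(ii) Let $M$ be a constant matrix with symmetric part greater than $(L+1)\id$. The functions $\det(M+DZ_k)$ are positive, with integral $\det M$. As $M$ varies, the polynomials $\det(M+\cdot)$ span all minors. So the minors of smooth elements of $V_L$ are bounded in $L^1$, and compactness follows from that of $BV$.

The maps $T_k(x)\doteq Mx+Z_k(x)$ are diffeomorphisms of $\R^n$, and $\int\chi\det DT_k=\int\chi\circ T_k^{-1}$ for $\chi\in C_c(\R^n)$. It remains to show that the bounded sequence $T_k^{-1}(y)$ converges for every $y$. Any limit point $a$ satisfies
\[
(Mx+Z(x)-y,x-a)\ge|x-a|^2\qquad\text{for a.e. }x.
\]
Add the inequalities for two limit points $a,a'$ and let $x\to\frac{a+a'}2$. Since $Z$ is bounded, $a=a'$. Interlacing two sequences shows that the limit depends only on $Z$.

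(iii) Put $S\doteq L\id+EY$. The Pfaffian $\Pf((WY+tWv)_I)$ is a polynomial in $t$ of degree at most $|I|/2$, with top coefficient $\Pf((Wv)_I)$. By \eqref{pf} and monotonicity,
\begin{align*}
\det(S+Wv)&\le C\int_0^1\det(S+WY+tWv)\,dt\\
&\le C\int_0^1\det\big((1+t)L\id+D(Y+tv)\big)dt.
\end{align*}
The last determinant has integral $(1+t)^nL^n$ over $\T^n$.
\end{proof}

By mollification, $J(\Psi,Z)$ is non-negative and locally non-decreasing in $\Psi$ as long as $\Psi+EZ\ge0$. For constant $M$, we have $J(M,\nabla\phi)=\MA(\phi+\frac12(Mx,x))$ wherever this function is convex. We need one existence theorem.

\begin{Teo}[Cherrier \cite{CHE}]\label{cher}
Let $\Psi\in C^\infty(\T^n,\Sym(n))$ be positive definite, let $g>0$ be smooth and let $\lambda>0$. There is a unique $\zeta\in C^\infty(\T^n)$ with $\Psi+H\zeta>0$ and $\det(\Psi+H\zeta)=e^{\lambda\zeta}g$.
\end{Teo}

Cherrier proves existence and uniqueness for $(\omega+i\partial\bar\partial\zeta)^n=e^{\lambda\zeta+f}\omega^n$, with $f$ smooth, on any compact Hermitian manifold. Theorem \ref{cher} is the case of $\mathbb C^n/(\Z^n+i\Z^n)$ with data depending only on $\operatorname{Re}z$. By uniqueness, the solution depends only on $\operatorname{Re}z$ as well.

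\begin{rem}\label{exist}
If $\nu\in\M_+(\T^n)$ has mass $t^n>0$, there is a periodic $\phi$ with $t\id+H\phi\ge0$, $|\nabla\phi|\le Ct$ and $J(t\id,\nabla\phi)=\nu$. Indeed, apply Theorem \ref{cher} with $\Psi=t\id$, $\lambda=1/k$ and smooth positive $g_k\weak\nu$ of mass $t^n$. The solutions vanish somewhere, because $\int e^{\zeta_k/k}g_k=\int g_k$. Lemma \ref{mono} gives $|\nabla\zeta_k|\le Ct$ and allows us to pass to the limit.
\end{rem}

\section{The upper bound}\label{upperS}

Fix $A\in X$ and $\sigma\ge|\dv A|$. Formula \eqref{defP} also makes sense for semiconvex $u$. It satisfies $P(tu)=tP(u)$ for $t>0$, and $P(u+\zeta)=P(u)+A:H\zeta$ for smooth $\zeta$.

\begin{lemma}\label{pair}
Let $A_k\to(A,\sigma)$ be smooth, and let smooth convex functions $u_k$ converge to $u$ locally uniformly in a ball $U$. For $0\le\chi\in C_c^\infty(U)$,
\[
\limsup_k\int\chi\,A_k:Hu_k\,dx\le\langle P(u),\chi\rangle.
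\]
In particular, $P(u)$ is a non-negative measure.
\end{lemma}

\begin{proof}
Integrating by parts,
\[
\int\chi\,A_k:Hu_k=\int u_k\big(A_k:H\chi+(\nabla\chi,\dv A_k)\big)-\int\chi\,(\nabla u_k,\dv A_k).
\]
The first integral on the right converges to the contribution of the first two terms of $P(u)$. For a continuous field $z$,
\[
-(\nabla u_k,\dv A_k)\le|\nabla u_k-z|\,|\dv A_k|-(z,\dv A_k).
\]
The function $m(x)\doteq\max_{y\in\partial u(x)}|y-z(x)|$ is upper semicontinuous. If $x_k\to x$, the limit points of $\nabla u_k(x_k)$ lie in $\partial u(x)$. So any continuous $\tilde m>m$ bounds $|\nabla u_k-z|$ on the support of $\chi$ for large $k$, and
\[
\limsup_k\Big(-\int\chi\,(\nabla u_k,\dv A_k)\Big)\le\int\chi\,\big(m-(z,b)\big)\,d\sigma.
\]
The integrand is Lipschitz in $z$. By density in $L^1(\sigma)$ the bound holds for simple Borel fields $z$, and the infimum over these is $\int\chi\kappa_u\,d\sigma$. For the last claim, take mollifications of $A$ and $u$.
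\end{proof}

Apply \eqref{adm} to $tu$ for all rational $t>0$ and optimize pointwise. This shows that an admissible $\mu$ satisfies
\begin{equation}\label{admG}
n\,G(\mu,\MA(u))\le P(u).
\end{equation}
We need a global form of this inequality.

\begin{lemma}\label{glob}
Let $\mu$ be admissible. On $\T^n$, let $\Phi$ be a smooth symmetric field, $\xi$ a smooth vector field, $\psi$ continuous and $\phi$ Lipschitz. Put $\Psi\doteq\Phi+E\xi$, and assume that $\Psi+H\phi\ge0$ and $|\xi+\nabla\phi|\le\psi$. Then
\[
n\,\|G(\mu,J(\Psi,\nabla\phi))\|\le\int\Phi:dA+\int\psi\,d\sigma.
\]
Moreover, $\|\mu\|\le C(\|A\|+\|\sigma\|)^q$, and there is a largest admissible measure.
\end{lemma}

\begin{proof}
Let $\gamma>0$. Near any point there is a constant $M$ with $\Psi\le M\le\Psi+2\gamma\id$. Inequality \eqref{admG} for $\phi+\frac12(Mx,x)$ gives
\[
n\,G(\mu,J(\Psi,\nabla\phi))\le P(\phi)+\Psi:A+2\gamma\tr A
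\]
there, hence on all of $\T^n$. Let $\gamma\to0$ and integrate. Choosing $z=-\xi(x)$ in \eqref{defP}, we find
\[
P(\phi)(\T^n)=\int\kappa_\phi\,d\sigma\le\int\big(\psi+(\xi,b)\big)d\sigma=\int\psi\,d\sigma-\int E\xi:dA,
\]
and the inequality follows.

Use it with $\xi=0$, $\Phi=t\id$, $t^n=\|\mu\|$ and $\phi$ given by Remark \ref{exist} for $\nu=\mu$. We obtain $nt^n\le Ct(\|A\|+\|\sigma\|)$, which is the mass bound. Finally, \eqref{adm} is preserved by finite maxima and increasing limits. So some admissible measure has maximal mass, and it dominates all the others.
\end{proof}

The next proposition, used in both halves of the main theorem, says that adding a small gradient can redistribute the determinant. Its proof borrows two devices from complex Monge--Amp\`ere theory: a large parameter in the exponent \cite{BER}, and the comparison principle of Bedford and Taylor, localized as in \cite{KN}.

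\begin{prop}\label{move}
Let $\Psi$ be a smooth symmetric field and $Z\in L^1(\T^n,\R^n)$, with $\Psi+EZ\ge2\delta\id$ for some $\delta>0$. Put $J\doteq J(\Psi,Z)$. For every $\tau>0$ there are an $L^1$ neighbourhood $\mathcal U$ of $Z$ and a weak-$*$ neighbourhood $\mathcal N$ of $J$ with the following property. If $Z'\in\mathcal U$ and $g\in\mathcal N$ are smooth, $\Psi+EZ'\ge\delta\id$ and $g>0$, then there is $\zeta\in C^\infty(\T^n)$ such that $S\doteq\Psi+EZ'+H\zeta>0$ and
\begin{enumerate}[(a)]
\item $|\zeta|\le\tau$ and $\|Z'+\nabla\zeta-Z\|_{L^1}\le\tau$;
\item $\det S\le(1+\tau)g$;
\item $\int_{\T^n}\det(S+WZ')\,dx\ge\|J\|-\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta$ be the solution of $\det S=e^{\lambda\zeta}g$ given by Theorem \ref{cher}. Both $Z'$ and $Z'+\nabla\zeta$ lie in $V_L$, with $L\doteq\|\Psi\|_\infty+1$. Hence $|\nabla\zeta|\le CL$. By Lemma \ref{mono}(ii), there is $\tau'>0$ such that (a) and (c) hold whenever $\|Z'-Z\|_{L^1}\le\tau'$ and $|\zeta|\le\tau'$. We first choose $\lambda$ so that $\zeta\ge-\tau'$. We then show that, for this $\lambda$, the positive part of $\zeta$ tends to zero uniformly as $(Z',g)\to(Z,J)$. This proves the proposition.

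\step{Step 1: the bound from below}
Let $x_0$ be a minimum point of $\zeta$, let $r<\frac12$ and put $w\doteq\zeta+\frac\delta2|x-x_0|^2$. If $|y|<\delta r/2$, the function $w-(y,x-x_0)$ attains its minimum over $\overline B_r(x_0)$ at an interior point. At that point $\nabla w=y$, $0\le Hw\le S$ and $\zeta\le\min\zeta+\delta r^2/2$. By the area formula,
\[
\omega_n(\delta r/2)^n\le e^{\lambda(\min\zeta+\delta r^2/2)}\int_{\T^n}g\,dx.
\]
We may assume that $\int g\le\|J\|+1$. Choosing $r$ small and then $\lambda$ large, we get $\zeta\ge-\tau'$.

\step{Step 2: the bound from above}
Let $Z_k\to Z$ and $g_k\weak J$ be as in the statement, with solutions $\zeta_k$ and matrices $S_k$. Note that $J\ge\delta^n dx$, and that $\int e^{\lambda\zeta_k}g_k=\int\det S_k\le CL^n$ by Lemma \ref{mono}(iii). So the $\zeta_k$ are bounded, and a subsequence converges uniformly to some $\zeta$. Let $x_0$ be a maximum point of $\zeta$. We must show that $\zeta(x_0)\le0$.

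Given $\gamma>0$, take $r<\frac12$ such that $|\Psi-\Psi(x_0)|\le\gamma$ on $B\doteq B_r(x_0)$. Put
\[
w_k\doteq\zeta_k-\tfrac\gamma2|x-x_0|^2,\qquad N_k\doteq\Psi(x_0)+2\gamma\id+DZ_k.
\]
On $B$, the symmetric part of $N_k+Hw_k$ is at least $S_k$. That of $N_k$ lies between $0$ and $(1+3\gamma/\delta)(\Psi+EZ_k)$. Let $\chi$ be a smooth non-decreasing function, positive on $(\zeta(x_0)-\gamma r^2/4,\infty)$ and zero elsewhere. For large $k$, $\chi(w_k)$ vanishes near $\partial B$. Cofactors of gradients are divergence-free, so for $t\in[0,1]$
\[
\frac d{dt}\int_B\chi(w_k)\det(N_k+tHw_k)=-\int_B\chi'(w_k)\big(\cof(N_k+tHw_k)\nabla w_k,\nabla w_k\big)\le0.
\]
Comparing $t=1$ with $t=0$ and using \eqref{skew}, we obtain
\[
\int_B\chi(w_k)e^{\lambda\zeta_k}g_k\le(1+3\gamma/\delta)^n\int_B\chi(w_k)\det(\Psi+DZ_k).
\]
Let $k\to\infty$ and put $w\doteq\lim w_k$. Both $g_k$ and $\det(\Psi+DZ_k)$ converge to $J$, and $\int_B\chi(w)\,dJ>0$. Moreover $\zeta\ge\zeta(x_0)-\gamma$ where $\chi(w)>0$. Therefore $e^{\lambda(\zeta(x_0)-\gamma)}\le(1+3\gamma/\delta)^n$, and we let $\gamma\to0$.
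\end{proof}

A device similar to the following corollary is used in \cite{DIN} to prove mixed Monge--Amp\`ere inequalities.

\begin{Cor}\label{sync}
On $\T^n$, let $\Psi$ be smooth with $\Psi+H\phi\ge2\delta\id$, $\delta>0$, and let $f_k\ge0$ be continuous with $f_k\weak\mu$. Let $0\le\alpha\le\mu\wedge J(\Psi,\nabla\phi)$. Then there are smooth $\varphi_k\to\phi$, converging uniformly, and continuous $a_k\weak\alpha$ such that
\[
\Psi+H\varphi_k>0,\qquad 0\le a_k\le\min\{f_k,\det(\Psi+H\varphi_k)\}.
\]
\end{Cor}

\begin{proof}
Put $J\doteq J(\Psi,\nabla\phi)$. Approximate $d\alpha/d\mu$ in $L^1(\mu)$ by continuous functions with values in $[0,1]$. A diagonal argument gives continuous $a_k'\weak\alpha$ with $0\le a'_k\le f_k$. Approximating $a_k'+(J-\alpha)*\rho_{1/k}$ from above, we find smooth $g_k>a_k'$ with $g_k\weak J$.

Apply Proposition \ref{move} with $Z=\nabla\phi$, $Z'=\nabla\phi*\rho_{1/k}$, $g=g_k$ and $\tau\to0$ slowly, and set $\varphi_k\doteq\phi*\rho_{1/k}+\zeta_k$. Since $WZ'=0$, (b) and (c) imply that $\det(\Psi+H\varphi_k)-g_k\to0$ in $L^1$. Take $a_k\doteq\min\{a_k',\det(\Psi+H\varphi_k)\}$.
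\end{proof}

\begin{Teo}\label{upper}
If $A_k\to(A,\sigma)$, then $F(A_k)$ is bounded in $L^1$, and each of its weak-$*$ limit points $\mu$ is admissible. Hence $\mu\le\DD(A,\sigma)$.
\end{Teo}

\begin{proof}
\mbox{}
\step{Step 1: smooth sequences}
Assume that the $A_k$ are smooth and $F(A_k)\weak\mu$. Since \eqref{adm} is local, we may check it near a point, say the origin. We may also take $u$ convex and Lipschitz on $\R^n$. For $L$ large, the periodic function
\begin{equation}\label{ext}
\phi(x)\doteq\max_{m\in\Z^n}\Big(u(x-m)-\tfrac L2|x-m|^2\Big)
\end{equation}
satisfies $L\id+H\phi\ge0$, and $\phi+\frac L2|x|^2=u$ on $B_{1/4}(0)$. Apply Corollary \ref{sync} with $\Psi=(L+2\delta)\id$, $f_k=F(A_k)$ and $\alpha=\mu\wedge J(\Psi,\nabla\phi)$. Then
\[
A_k:(\Psi+H\varphi_k)\ge n\big(f_k^{n-1}\det(\Psi+H\varphi_k)\big)^{1/n}\ge na_k.
\]
By Lemma \ref{pair}, on $B_{1/4}(0)$ we have
\[
n(\mu\wedge\MA(u))\le n\alpha\le P(u+\delta|x|^2)=P(u)+2\delta\tr A.
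\]
Letting $\delta\to0$ gives \eqref{adm}.

\step{Step 2: general sequences}
Step 1 for a constant sequence and Lemma \ref{glob} give $\D(B)\le C(\|B\|+\|\dv B\|)^q$ for smooth $B\in X$. Since $B*\rho_r\to B^a$ a.e., Fatou's lemma extends this bound to all of $X$. By dominated convergence, there are $r_k\to0$ such that
\[
\int\big(F(A_k)-F(A_k*\rho_{r_k})\big)^+dx\to0.
\]
We still have $A_k*\rho_{r_k}\to(A,\sigma)$. So every limit point of $F(A_k)$ lies below a measure that is admissible by Step 1.
\end{proof}

\section{Optimality of the bound}\label{lowerS}

We first show that, for the purpose of making the determinant large, a monotone field can be replaced by the sum of a smooth field and a gradient.

\begin{prop}\label{key}
On $\T^n$, let $\Phi$ be a smooth symmetric field, $\psi$ continuous and $v_k$ smooth vector fields, with
\[
|v_k|\le\psi,\qquad S_k\doteq\Phi+Ev_k\ge0,\qquad\det S_k\weak\nu.
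\]
For every $\eta\in(0,1)$ there are a smooth $\xi$ and a Lipschitz $\phi$ on $\T^n$ such that $\Psi\doteq\Phi+2\eta\id+E\xi$ satisfies
\[
\Psi+H\phi\ge0,\qquad|\xi+\nabla\phi|\le\psi+C\eta,\qquad\|(\nu-J(\Psi,\nabla\phi))^+\|\le\eta.
\]
Consequently, every $\mu$ admissible for $(A,\sigma)$ satisfies
\begin{equation}\label{keyineq}
n\|G(\mu,\nu)\|\le\int\Phi:dA+\int\psi\,d\sigma.
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{keyineq} follows from the first statement, Lemma \ref{glob} and \eqref{hold} as $\eta\to0$. If $\nu=0$, take $\xi=v_1$ and $\phi=0$. Assume from now on that $\nu\ne0$.

\step{Step 1: the induction}
Put $L\doteq\|\Phi\|_\infty+2$. Then $v_k\in V_L$, and along a subsequence $v_k\to v$ in $L^1$. Let $s_0\doteq\eta\|\nu\|^{-1/n}$. Remark \ref{exist} provides $\phi_0$ with
\[
\eta\id+H\phi_0\ge0,\qquad|\nabla\phi_0|\le C\eta,\qquad J(\eta\id,\nabla\phi_0)=s_0^n\nu.
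\]
Fix a large integer $N$. For $0\le i\le N$, set
\[
\eps\doteq1/N,\qquad s_i\doteq s_0+i\eps,\qquad\Phi_i\doteq\eta\id+i\eps(\Phi+\eta\id)\le L\id.
\]
We construct smooth $\xi_i$, Lipschitz $\phi_i$ and measures $0\le\alpha_i\le\nu$ such that, with $\Psi_i\doteq\Phi_i+E\xi_i$,
\begin{gather}
\Psi_i+H\phi_i\ge0,\qquad J(\Psi_i,\nabla\phi_i)\ge s_i^n\alpha_i,\label{I1}\\
\|\nu-\alpha_i\|\le Ki\eps^2,\qquad\|\xi_i+\nabla\phi_i-\nabla\phi_0-i\eps v\|_{L^1}\le i\eps^2.\label{I2}
\end{gather}
Here $K\doteq s_0^{-n}(1+CL^n)$ does not depend on $N$. We start from $\xi_0=0$ and $\alpha_0=\nu$. Suppose that stage $i<N$ has been reached.

\step{Step 2: adding $\eps v$}
Put
\[
\hat\Psi\doteq\Phi_{i+1}+E\xi_i,\qquad Z\doteq\nabla\phi_i+\eps v,\qquad\hat J\doteq J(\hat\Psi,Z).
\]
Then $\hat\Psi+EZ\ge\eps\eta\id$. We claim that
\begin{equation}\label{gain}
\hat J\ge s_{i+1}^n\alpha_i.
\end{equation}
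Apply Corollary \ref{sync} to $\Psi_i+\eps\eta\id$ and $\phi_i$, with $f_k=s_i^n\det S_k$ and $\alpha=s_i^n\alpha_i$. By \eqref{skew} and the superadditivity of $\det^{1/n}$,
\begin{align*}
\det(\hat\Psi+H\varphi_k+\eps Dv_k)&\ge\det\big((\Psi_i+\eps\eta\id+H\varphi_k)+\eps S_k\big)\\
&\ge(1+\eps/s_i)^na_k.
\end{align*}
Letting $k\to\infty$ and using Lemma \ref{mono}(ii), we get \eqref{gain}.

\step{Step 3: replacing $v$ by a smooth field}
Apply Proposition \ref{move} to $\hat\Psi$ and $Z$, with $2\delta=\eps\eta$ and $\tau\doteq\eps^2/(1+\|\hat J\|)$. For $r$ small and $j$ large, the field $Z'\doteq\nabla\phi_i*\rho_r+\eps v_j$ lies in $\mathcal U$ and satisfies $\hat\Psi+EZ'\ge\delta\id$. Keep $Z'$ fixed, and take smooth positive $g_m\in\mathcal N$ with $g_m\weak\hat J$. Let $\zeta_m$ be the corresponding functions, and put
\[
Y_m\doteq\xi_i+Z'+\nabla\zeta_m,\qquad\Sigma_m\doteq\hat\Psi+EZ'+H\zeta_m=\Phi_{i+1}+EY_m.
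\]
We have $0<\Sigma_m\le L\id+EY_m$ and $WZ'=\eps Wv_j$. By (c), \eqref{skew} and Lemma \ref{mono}(iii),
\begin{equation}\label{loss}
\begin{split}
\|\hat J\|-\tau&\le\int\det\Sigma_m+\eps^2\int\det(L\id+EY_m+Wv_j)\\
&\le\int\det\Sigma_m+CL^n\eps^2.
\end{split}
\end{equation}
Along a subsequence, $\zeta_m\to\zeta$ uniformly and $\nabla\zeta_m\to\nabla\zeta$ in $L^1$. Define
\[
\xi_{i+1}\doteq\xi_i+\eps v_j,\qquad\phi_{i+1}\doteq\phi_i*\rho_r+\zeta.
\]
Since $\Sigma_m=\Psi_{i+1}+H(\phi_i*\rho_r+\zeta_m)$, we have $\Psi_{i+1}+H\phi_{i+1}\ge0$ and $\det\Sigma_m\weak J'\doteq J(\Psi_{i+1},\nabla\phi_{i+1})$. By (b), $J'\le(1+\tau)\hat J$. Together with \eqref{loss}, this gives
\[
\|(\hat J-J')^+\|\le(1+\tau)\|\hat J\|-\|J'\|\le(1+CL^n)\eps^2.
\]
Set $\alpha_{i+1}\doteq\alpha_i\wedge s_{i+1}^{-n}J'$. Then \eqref{I1} holds at stage $i+1$, and \eqref{gain} yields $\|\alpha_i-\alpha_{i+1}\|\le K\eps^2$. The second bound in \eqref{I2} follows from (a). This completes the induction.

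\step{Step 4: conclusion}
We have $\Psi_N=\Phi+2\eta\id+E\xi_N$ and $s_N\ge1$. Thus $\|(\nu-J(\Psi_N,\nabla\phi_N))^+\|\le K/N$. As $N\to\infty$, the fields $\xi_N+\nabla\phi_N\in V_L$ converge in $L^1$ to $\nabla\phi_0+v$, which is bounded by $\psi+C\eta$. By Lemma \ref{mono}(i), the pair $(\xi_N,\phi_N)$ has the required properties for large $N$.
\end{proof}

\begin{Teo}\label{lower}
There are smooth $A_k\to(A,\sigma)$ such that $F(A_k)\weak\DD(A,\sigma)$. If $A\in L^1$, they can be chosen to converge in $L^1$. If $\sigma=0$, they can also be chosen divergence-free.
\end{Teo}

\begin{proof}
Put $\mu\doteq\DD(A,\sigma)$. By Theorem \ref{upper}, the convergence $F(A_k)\weak\mu$ follows once $\liminf_k\D(A_k)\ge\|\mu\|$. Let $f_k\doteq\mu*\rho_{1/k}+1/k$, and consider the non-empty convex sets
\begin{gather*}
\mathcal B_k\doteq\{B\in C^\infty(\T^n,\Sym^+(n)):F(B)\ge f_k\},\\
\mathcal C_k\doteq\{(B,\beta)\in\mathcal B_k\times C^0(\T^n):|\dv B|\le\beta\}.
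\end{gather*}
For the first statement, it is enough to find $(A_k,\beta_k)\in\mathcal C_k$ converging weakly-$*$ to $(A,\sigma)$. Suppose, by contradiction, that there is no such sequence.

\step{Step 1: separation}
By positivity and a diagonal argument, finitely many smooth test fields keep $(A,\sigma)$ at a positive distance from $\mathcal C_k$ along a subsequence. Separation in finite dimension gives $\gamma>0$ and pairs $(\Phi_k,\psi_k)$, bounded in a fixed finite-dimensional space of smooth fields, with
\[
\int(\Phi_k:B+\psi_k\beta)\,dx\ge\int\Phi_k:dA+\int\psi_k\,d\sigma+3\gamma\qquad\text{on }\mathcal C_k.
\]
Since $\beta$ can be increased at will, $\psi_k\ge0$. Pass to a convergent subsequence, and add a small positive multiple of $(\id,1)$ to the limit. The resulting pair $(\Phi,\psi)$ dominates $(\Phi_k,\psi_k)$ for large $k$. With $\ell\doteq\int\Phi:dA+\int\psi\,d\sigma$, we get
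\[
\int(\Phi:B+\psi|\dv B|)\,dx\ge\ell+2\gamma\qquad\text{for all }B\in\mathcal B_k.
\]

\step{Step 2: the dual fields}
Fix such a $k$. We have $\int\psi|\dv B|=\max\big(-\int(w,\dv B)\big)$, the maximum being over the weak-$*$ compact convex set $\{w\in L^\infty:|w|\le\psi\}$. By the minimax theorem \cite{SION}, there is one such $w$ for which the distribution $\Sigma\doteq\Phi+Ew$ satisfies
\[
\langle\Sigma,B\rangle\ge\ell+2\gamma\qquad\text{for all }B\in\mathcal B_k.
\]
Adding any smooth non-negative field to $B$ keeps it in $\mathcal B_k$, so $\Sigma\ge0$.

If $B\in\mathcal B_k$, concavity gives $\det(B*\rho_r)^{1/n}\ge f_k^{1/q}*\rho_r$. Hence $t_rB*\rho_r\in\mathcal B_k$, where $t_r\to1$ as $r\to0$ and $t_r$ does not depend on $B$. For small $r$, therefore, $\int(\Sigma*\rho_r):B\ge\ell+\gamma$ on $\mathcal B_k$.

Fix $\eta>0$ independent of $k$. For $r$ small, $v_k\doteq w*\rho_r$ also satisfies
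\[
|v_k|\le\psi+\eta,\qquad S_k\doteq\Phi+\eta\id+Ev_k>\Sigma*\rho_r\ge0.
\]
Testing with $B=f_k^{1/q}(\det S_k)^{1/n}S_k^{-1}\in\mathcal B_k$, we obtain
\[
n\int f_k^{1/q}(\det S_k)^{1/n}dx\ge\ell+\gamma.
\]
By Lemma \ref{mono}(iii), a subsequence of $\det S_k$ converges weakly-$*$ to some $\nu$. The upper semicontinuity of $\|G\|$ and \eqref{keyineq} give
\[
\ell+\gamma\le n\|G(\mu,\nu)\|\le\ell+\eta\,(\|\tr A\|+\|\sigma\|).
\]
For small $\eta$ this is a contradiction. The first statement is proved.

\step{Step 3: strong convergence}
We use strict convexity, in the spirit of \cite{VIS}. Let $A\in L^1$, and assume first that $A\ge\eps\id$ for some $\eps>0$. Theorem \ref{upper} for the constant sequence gives $\mu\ge F(A)$. Hence $F(A_k)\ge F(A)*\rho_{1/k}$, and the right-hand side tends to $F(A)$ in $L^1$.

Let $Q_k\doteq A^{-1}*\rho_{r_k}$. If $r_k\to0$ slowly enough, then $\int Q_k:A_k\to n$. So $M_k\doteq Q_k^{1/2}A_kQ_k^{1/2}$ satisfies $\int\tr M_k\to n$, and $(1-\det M_k)^+\to0$ in measure. The arithmetic-geometric mean inequality gives $(n-\tr M_k)^+\to0$ in $L^1$, hence $\tr M_k\to n$ in $L^1$, hence $M_k\to\id$ in measure. Thus $A_k\to A$ in measure. Since $A_k\ge0$ and $\int\tr A_k\to\int\tr A$, the convergence holds in $L^1$.

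In general, replacing $A$ by $A+\eps\id$ increases $P(u)$ by $\eps\Delta u\ge0$. So $\DD(A+\eps\id,\sigma)\ge\mu$, and a diagonal argument as $\eps\to0$ concludes.

\step{Step 4: divergence-free sequences}
If $\sigma=0$, then $\|\dv A_k\|_{L^1}\to0$. For $x\in[0,1)^n$ and $z\in\Z^n-x$, the positive matrix measure $\Phi\mapsto\int_0^1(\Phi(x+tz)z,z)\,dt$ on $\T^n$ has mass $|z|^2$ and divergence $z(\delta_x-\delta_0)$. Every unit vector is a convex combination, with continuous coefficients, of the vectors $z\in\{-1,2\}^n-x$. Superposing these measures and using $\int\dv A_k=0$, we find $T_k\in X$ with
\[
\dv T_k=-\dv A_k,\qquad\|T_k\|\le C\|\dv A_k\|_{L^1}.
\]
Replace $A_k$ by $(A_k+T_k)*\rho_{r}$, with $r$ so small that $A_k*\rho_r$ and $F(A_k*\rho_r)$ are uniformly within $1/k$ of $A_k$ and $F(A_k)$.
\end{proof}

\section{The case $A\in L^q$ and the case of cofactors}\label{compS}

If $u=\frac12(Mx,x)+\phi$ is convex and $\phi$ is periodic, let $\cof Hu$ be the weak-$*$ limit of $\cof H(u*\rho_r)$. It exists by Lemma \ref{mono}(ii), and it is a divergence-free element of $X$.

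\begin{prop}\label{comp}
Let $A\in X$ and $\sigma\ge|\dv A|$.
\begin{enumerate}[(i)]
\item The absolutely continuous part of $\DD(A,\sigma)$ is $F(A)$.
\item If $A\in L^q$, then $\DD(A,\sigma)=F(A)+c_n\sum_x\sigma(\{x\})^q\delta_x$. This measure is attained by a sequence $A_k\to(A,\sigma)$ that converges weakly in $X_q$.
\item If $A=\cof Hu$, with $u$ as above, then $\DD(A,0)=\MA(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\DD$ for $\DD(A,\sigma)$.

(i) Let $h$ be the density of the absolutely continuous part of $\DD$. We have already seen that $h\ge F(A)$. Inequality \eqref{admG} for $u=\frac12(Mx,x)$ gives $nh^{1/q}(\det M)^{1/n}\le M:A^a$ a.e. Minimizing over rational positive definite $M$, we get $h^{1/q}\le(\det A^a)^{1/n}$.

(ii) The upper bound is in substance that of \cite{DT}. Let $A_k$ be given by Theorem \ref{lower}. Apply \eqref{serre} to $\chi A_k$, where $\chi$ is a cut-off between $B_r(x)$ and $B_{2r}(x)$. In the limit, H\"older's inequality gives
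\[
\DD(B_r(x))\le c_n\big(C\|A\|_{L^q(B_{2r}(x))}+\sigma(B_{2r}(x))\big)^q.
\]
Hence $\DD(\{x\})\le c_n\sigma(\{x\})^q$. Now let $K$ be a compact Lebesgue-null set containing no atom of $\sigma$. Cover it with balls $B_r(x)$, $x\in K$, whose doubles have bounded overlap. Then
\[
\DD(K)\le C\int_{K+B_{2r}}|A|^q\,dx+C\|\sigma\|\sup_{x\in K}\sigma(B_{2r}(x))^{q-1},
\]
which tends to zero with $r$. This proves the upper bound.

For the lower bound we use the example of \cite{DST} at each atom $x_i$ of $\sigma$. Testing with the same cut-offs shows that $\dv A$ has no atoms, so $|\dv A|+\sum_i\sigma(\{x_i\})\delta_{x_i}\le\sigma$. Put
\[
A_k\doteq A+\sum_{i\le k}\frac{\sigma(\{x_i\})}{n\omega_nr_k^{n-1}}\mathbf 1_{B_{r_k}(x_i)}\id,
\]
where $r_k\to0$ so fast that the balls are disjoint and $kr_k^n\to0$. Then $A_k\to(A,\sigma)$ and $A_k\rightharpoonup A$ in $X_q$. By superadditivity, $\D(A_k)\ge\D(A)+c_n\sum_{i\le k}\sigma(\{x_i\})^q$. We conclude by Theorem \ref{upper}.

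(iii) Put $u_r\doteq u*\rho_r$. Since $F(\cof Hu_r)=\det Hu_r$, Theorem \ref{upper} gives $\MA(u)\le\DD$. Let $w$ be another convex function of the same form, with mollifications $w_r$. Then
\[
\cof Hu_r:Hw_r=\dv\dv(w_r\cof Hu_r)\weak P(w).
\]
It follows that $P(u)=n\MA(u)$ and that $\MA(tu+w)\ge t^{n-1}P(w)$ for $t>0$.

Write $\DD=h\MA(u)+\theta$ with $\theta\perp\MA(u)$. Inequality \eqref{admG} for $u$ gives $h\le1$. If $\theta\ne0$, choose $w$ with $\MA(w)=\theta$, by Remark \ref{exist}. Restrict all measures to a Borel set that carries $\theta$ and is $\MA(u)$-null. There $P(w)\ge n\theta$ by \eqref{adm}, and $P(tu+w)=P(w)$. So \eqref{admG} for $tu+w$ yields $P(w)\ge nt^{1/q}\theta$ for every $t>0$, which is impossible.
\end{proof}

\begin{rem}
If $A_k\rightharpoonup A$ in $X_p$ with $p>q$, then $F(A_k)$ is bounded in $L^{p/q}$ and its limit points have no singular part. Theorem \ref{upper} and Proposition \ref{comp}(i) then give $\limsup_k\D(A_k)\le\D(A)$, which is the main theorem of \cite{DST}.
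\end{rem}

\begin{rem}
Admissibility is a local condition. By \eqref{ext}, Proposition \ref{comp}(iii) therefore holds in any open set where $\sigma=0$ and $A$ is locally the cofactor matrix of the Hessian of a convex function. When $n=2$, this covers every divergence-free $A\in X$. When the function is the support function of a convex body $K$, we find $\DD=|K|\delta_0$ near the origin, and $|K|$ is the determinantal mass of \cite{SERHS}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AA} G. Alberti and L. Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999), 259--316.

\bibitem{BER} R. J. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. 291 (2019).

\bibitem{BB} K. Bo{\l}botowski and G. Bouchitt\'e, \emph{Optimal design versus maximal Monge--Kantorovich metrics}, arXiv:2104.04894.

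\bibitem{CW} F. Cavalletti and M. Westdickenberg, \emph{The polar cone of the set of monotone maps}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{CHE} P. Cherrier, \emph{\'Equations de Monge--Amp\`ere sur les vari\'et\'es hermitiennes compactes}, Bull. Sci. Math. (2) 111 (1987), 343--385.

\bibitem{DST} L. De Rosa, D. Serre and R. Tione, \emph{On the upper semicontinuity of a quasiconcave functional}, J. Funct. Anal. 279 (2020), 108660; arXiv:1906.06510.

\bibitem{DT} L. De Rosa and R. Tione, \emph{Fine properties of symmetric and positive matrix fields with bounded divergence}, Adv. Math. (2023), 109130; arXiv:2212.08618.

\bibitem{DIN} S. Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. 262 (2009), 1--15.

\bibitem{FM} I. Fonseca and S. M\"uller, \emph{$\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures}, SIAM J. Math. Anal. 30 (1999), 1355--1390.

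\bibitem{GRS} A. Guerra, B. Rai\c{t}\u{a} and M. Schrecker, \emph{Compensation phenomena for concentration effects via nonlinear elliptic estimates}, Ars Inven. Anal. (2024), Paper No. 1.

\bibitem{KN} S. Ko{\l}odziej and N. C. Nguyen, \emph{Weak solutions to the complex Monge--Amp\`ere equation on Hermitian manifolds}, Contemp. Math. 644 (2015).

\bibitem{SER} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{SERHS} D. Serre, \emph{Hard spheres dynamics: weak vs hard collisions}, arXiv:2002.09157.

\bibitem{SION} M. Sion, \emph{On general minimax theorems}, Pacific J. Math. 8 (1958), 171--176.

\bibitem{SW} J. W. D. Skipper and E. Wiedemann, \emph{Lower semi-continuity for $\mathcal A$-quasiconvex functionals under convex restrictions}, ESAIM Control Optim. Calc. Var. 27 (2021), 107.

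\bibitem{VIS} A. Visintin, \emph{Strong convergence results related to strict convexity}, Comm. Partial Differential Equations 9 (1984), 439--466.

\end{thebibliography}

\end{document}
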